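# A direct proof that torsion-freeness passes to divisible quantum subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martos proved that a divisible quantum subgroup of a torsion-free discrete quantum group is torsion-free. His proof uses induction of module C\*-categories. We give a proof of a few lines that uses only the definitions, complete reducibility and Frobenius reciprocity. The same computation gives the converse: a torsion-free discrete quantum subgroup is always divisible.

## 1. Introduction

Torsion-freeness for discrete quantum groups was introduced by Meyer and Nest [MN, Me], and divisible quantum subgroups by Vergnioux and Voigt [VV]. Torsion-freeness does not pass to all quantum subgroups, as $\widehat{SO(3)}<\widehat{SU(2)}$ shows. For divisible ones, permanence was anticipated in [Ma1] and proved in [Ma2, Theorem 3.2.7 and Corollary 3.3.7].

**Theorem 1 (Martos).** *Let $\mathbb G$ and $\mathbb H$ be compact quantum groups such that $\widehat{\mathbb H}<\widehat{\mathbb G}$ is divisible. A torsion action of $\mathbb H$ that is Morita trivial as an action of $\mathbb G$ is Morita trivial as an action of $\mathbb H$. In particular, if $\widehat{\mathbb G}$ is torsion-free, then so is $\widehat{\mathbb H}$.*

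**Previous work.** Arano and De Commer proved the analogous statement for torsion-free fusion rings [AD, Proposition 1.28]. Their result requires $\widehat{\mathbb G}$ to be *strongly* torsion-free, and its proof induces a based module from the subring. Martos lifted this argument to module categories, using:

1. the De Commer–Yamashita correspondence between ergodic actions and module C\*-categories [DY];
2. the characterization of torsion-freeness by the fusion modules of such categories [AD, Lemmas 3.10 and 3.11];
3. the Antoun–Voigt balanced tensor product of module C\*-categories [AV];
4. a proof that the induced fusion module is based, cofinite and connected [Ma2, Lemma 3.1.1];
5. its identification with the fusion module of the induced category [Ma2, Proposition 3.2.4 and Corollary 3.2.5].

He then concludes with the argument of Arano and De Commer. His second derivation [Ma2, Corollary 3.3.6] rests on the same ingredients. I know of no other proof.

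**What is new.** The proof in Section 3 gives Theorem 1 in full generality, without any of (1)–(5) and without a substitute for them. As in [AD], the aim is to show that a certain coset representative $t$ is one-dimensional. We get there by observing that $t\otimes\bar t$ is a representation of $\mathbb H$, which can be read off from the given action.

Section 4, which is not needed for Theorem 1, runs the computation backwards to prove the following.

**Theorem 2.** *If $\widehat{\mathbb H}<\widehat{\mathbb G}$ and $\widehat{\mathbb H}$ is torsion-free, then $\widehat{\mathbb H}$ is divisible in $\widehat{\mathbb G}$. Hence a quantum subgroup of a torsion-free discrete quantum group is torsion-free if and only if it is divisible.*

I have not seen Theorem 2 stated, although it can also be deduced from the module-category description of torsion-freeness in [AD].

## 2. Definitions

**Representations.** We work with the reduced C\*-algebras $C(\mathbb G)$. A representation of $\mathbb G$ is a unitary $u\in \mathcal B(H_u)\otimes C(\mathbb G)$, with $H_u$ finite-dimensional, such that $(\mathrm{id}\otimes\Delta)(u)=u_{12}u_{13}$. The trivial representation is $\epsilon$, and the tensor product is $u\otimes v=u_{13}v_{23}$. The conjugate $\bar u$ is a unitary representation equivalent to the matrix $(u_{ij}^*)$.

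We use two textbook facts [NT, Chapter 1 and Theorem 2.2.6]. Every representation is a direct sum of irreducible ones, and Frobenius reciprocity holds:
$$
\operatorname{Mor}(u\otimes v,w)\cong\operatorname{Mor}(u,w\otimes\bar v)\cong\operatorname{Mor}(v,\bar u\otimes w).
$$

**Actions.** An action of $\mathbb G$ on a unital C\*-algebra $B$ is an injective unital \*-homomorphism $\beta\colon B\to B\otimes C(\mathbb G)$ such that $(\beta\otimes\mathrm{id})\beta=(\mathrm{id}\otimes\Delta)\beta$ and $\beta(B)(1\otimes C(\mathbb G))$ has dense span. It is a *torsion action* if $B$ is finite-dimensional and the fixed-point algebra is $\mathbb C1$.

A representation $u$ gives the action $\operatorname{Ad}_u(X)=u(X\otimes1)u^*$ on $\mathcal B(H_u)$, with fixed-point algebra $\operatorname{Mor}(u,u)$. On matrix units,
$$
\operatorname{Ad}_u(e_{jl})=\sum_{i,k}e_{ik}\otimes u_{ij}u_{kl}^* .
$$
Thus, as a linear representation, $\operatorname{Ad}_u$ is equivalent to $u\otimes\bar u$.

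**Torsion-freeness.** An action is *Morita trivial* if it is equivariantly Morita equivalent to the trivial action on $\mathbb C$. We call $\widehat{\mathbb G}$ *torsion-free* if every torsion action of $\mathbb G$ is Morita trivial.

An equivariant $B$–$\mathbb C$ imprimitivity bimodule is a Hilbert space $K$ with a unitary representation $u$, a priori of any dimension, and an equivariant isomorphism $(B,\beta)\cong(\mathcal K(K),\operatorname{Ad}_u)$. For a torsion action, $K$ is finite-dimensional because $B$ is, and $u$ is irreducible because the fixed points are scalar. So the definition reads:

> **(M)** A torsion action of $\mathbb G$ is Morita trivial if and only if it is isomorphic to $(\mathcal B(H_u),\operatorname{Ad}_u)$ for some $u\in\operatorname{Irr}(\mathbb G)$.

**Quantum subgroups.** The notation $\widehat{\mathbb H}<\widehat{\mathbb G}$ means that $C(\mathbb H)\subset C(\mathbb G)$ is a unital inclusion compatible with the comultiplications. The representations of $\mathbb H$ are then exactly the representations of $\mathbb G$ with coefficients in $C(\mathbb H)$, and the intertwiners are the same. Through the inclusion, a torsion action of $\mathbb H$ is also a torsion action of $\mathbb G$, since the algebra and its fixed points do not change.

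**Divisibility.** Following [AD, Ma2], $\widehat{\mathbb H}$ is *divisible* in $\widehat{\mathbb G}$ if the representation ring $R(\mathbb G)$ is a direct sum of copies of $R(\mathbb H)$ as a based right $R(\mathbb H)$-module. This agrees with the original definition by [VV, Lemma 4.2]. Taking conjugates exchanges right and left, so the definition reads:

> **(D)** There is a subset $T\subset\operatorname{Irr}(\mathbb G)$ such that $(s,t)\mapsto s\otimes t$ is a bijection from $\operatorname{Irr}(\mathbb H)\times T$ onto $\operatorname{Irr}(\mathbb G)$.

## 3. Proof of Theorem 1

Let $(B,\beta)$ be a torsion action of $\mathbb H$ that is Morita trivial as an action of $\mathbb G$. If $\widehat{\mathbb G}$ is torsion-free, every torsion action of $\mathbb H$ has this property. By (M) and (D), we may assume that
$$
B=\mathcal B(H_s\otimes H_t),\qquad \beta=\operatorname{Ad}_{s\otimes t},\qquad s\in\operatorname{Irr}(\mathbb H),\quad t\in T.
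$$

Since $s\otimes t=s_{13}t_{23}$, every $X\in\mathcal B(H_t)$ satisfies
$$
1\otimes\operatorname{Ad}_t(X)=s_{13}^*\,\operatorname{Ad}_{s\otimes t}(1\otimes X)\,s_{13}. \tag{$*$}
$$
Both $s$ and $\operatorname{Ad}_{s\otimes t}=\beta$ have coefficients in $C(\mathbb H)$, hence so does $\operatorname{Ad}_t$. That is, $t\otimes\bar t$ is a representation of $\mathbb H$.

The multiplicity of $r\in\operatorname{Irr}(\mathbb H)$ in this representation is
$$
\dim\operatorname{Mor}(r,t\otimes\bar t)=\dim\operatorname{Mor}(r\otimes t,\epsilon\otimes t)=\delta_{r,\epsilon},
$$
by Frobenius reciprocity and (D). Therefore $t\otimes\bar t\cong\epsilon$, and $\dim H_t=1$.

So $t$ is a unitary element of $C(\mathbb G)$ and $B=\mathcal B(H_s)$. For $Y\in B$,
$$
\beta(Y)=s(1\otimes t)(Y\otimes1)(1\otimes t^*)s^*=s(Y\otimes 1)s^* .
$$
Thus $\beta=\operatorname{Ad}_s$ with $s\in\operatorname{Irr}(\mathbb H)$, and $\beta$ is Morita trivial as an action of $\mathbb H$. ∎

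## 4. Proof of Theorem 2

Assume that $\widehat{\mathbb H}$ is torsion-free. For $x,y\in\operatorname{Irr}(\mathbb G)$, write $x\sim y$ if $y\subset r\otimes x$ for some $r\in\operatorname{Irr}(\mathbb H)$. This is an equivalence relation, symmetry being Frobenius reciprocity.

Fix $u\in\operatorname{Irr}(\mathbb G)$. We will find $t\in\operatorname{Irr}(\mathbb G)$ such that $r\mapsto r\otimes t$ is a bijection from $\operatorname{Irr}(\mathbb H)$ onto the class of $u$. Choosing one such $t$ for each class then gives (D).

**Step 1: a torsion action of $\mathbb H$.** Consider the unital \*-subalgebra
$$
B=\{X\in\mathcal B(H_u):\operatorname{Ad}_u(X)\in\mathcal B(H_u)\otimes C(\mathbb H)\}.
$$
For $X\in B$, write $\operatorname{Ad}_u(X)=\sum_i X_i\otimes a_i$ with linearly independent $a_i\in C(\mathbb H)$. The identity
$$
\sum_i\operatorname{Ad}_u(X_i)\otimes a_i=\sum_iX_i\otimes\Delta(a_i)
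$$
shows that each $X_i$ lies in $B$. Hence $\operatorname{Ad}_u(B)\subset B\otimes C(\mathbb H)$.

As an invariant subspace of $u\otimes\bar u$, the space $B$ has a basis $(b_j)$ such that $\operatorname{Ad}_u(b_j)=\sum_ib_i\otimes w_{ij}$ for a unitary matrix $w$. The entries of $w$ lie in $C(\mathbb H)$, and
$$
\sum_j\operatorname{Ad}_u(b_j)(1\otimes w_{kj}^*)=b_k\otimes1 .
$$
This gives the density condition. Since $u$ is irreducible, $(B,\operatorname{Ad}_u)$ is a torsion action of $\mathbb H$. By (M), it is isomorphic to $(\mathcal B(H_s),\operatorname{Ad}_s)$ for some $s\in\operatorname{Irr}(\mathbb H)$.

**Step 2: a factorization of $u$.** A unital \*-representation of a matrix algebra is a multiple of the standard one. So we can write $H_u=H_s\otimes K$ in such a way that $B=\mathcal B(H_s)\otimes1$ and
$$
u(Y\otimes1\otimes1)u^*=s_{13}(Y\otimes1\otimes1)s_{13}^*\qquad\text{for all }Y\in\mathcal B(H_s).
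$$
Then $s_{13}^*u$ commutes with $\mathcal B(H_s)\otimes1\otimes1$, so $u=s_{13}t_{23}$ for a unitary $t\in\mathcal B(K)\otimes C(\mathbb G)$. The representation identities for $u$ and $s$ give
$$
s_{13}s_{14}\,\big((\mathrm{id}\otimes\Delta)(t)\big)_{234}=s_{13}t_{23}s_{14}t_{24}=s_{13}s_{14}\,t_{23}t_{24}.
$$
Hence $t$ is a representation and $u=s\otimes t$.

**Step 3: multiplicities.** Let $V\subset\mathcal B(K)$ be an $\operatorname{Ad}_t$-invariant subspace carrying an irreducible representation of $\mathbb H$. By $(*)$, which holds for any two representations $s$ and $t$, we have $1\otimes V\subset B=\mathcal B(H_s)\otimes1$. So $V=\mathbb C1$.

Therefore the only element of $\operatorname{Irr}(\mathbb H)$ occurring in $t\otimes\bar t$ is $\epsilon$, and it occurs once. For $r,r'\in\operatorname{Irr}(\mathbb H)$ it follows that
$$
\dim\operatorname{Mor}(r\otimes t,r'\otimes t)
=\dim\operatorname{Mor}(\overline{r'}\otimes r,t\otimes\bar t)
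=\dim\operatorname{Mor}(\overline{r'}\otimes r,\epsilon)=\delta_{r,r'} .
$$
So the representations $r\otimes t$, including $t$ itself, are irreducible and pairwise inequivalent. They make up the class of $t$, which contains $u=s\otimes t$. This proves (D).

The last assertion of Theorem 2 follows by combining this with Theorem 1. ∎
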